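\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\runin}[1]{\paragraph*{\textsc{#1}}}

\title{Spacetime Meshing by Splitting Tents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spacetime discontinuous Galerkin methods need meshes that can be solved one small patch at a time, in causal order. The main theorem of Thite's thesis states that such a mesh can be built over any simplicial space domain, with temporal aspect ratios bounded from below, and that in 2D$\times$Time it can be adapted to an error indicator. The known proofs of the adaptive statement refine the advancing front, so they must protect the front in advance against every shape that refinement might create.

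We give a short proof that refines tents instead. With a suitable vertex order, Freudenthal's subdivision cuts a tent into smaller causal tents, so a rejected tent can be handled by recursion. The proof needs no case analysis on angles, no lookahead, no propagation of refinement, and no coarsening operation. It is the same in all dimensions, so the adaptive guarantee holds in every spatial dimension.
\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of Thite's thesis~\cite{Thi05} on meshing for spacetime discontinuous Galerkin (SDG) methods. We use no result from the thesis.

\subsection{Background}

In a hyperbolic problem, information travels at bounded speed. It can therefore cross a sufficiently flat facet of a spacetime mesh only from the past to the future. An SDG method exploits this by solving a \emph{patch} of elements, bounded by such facets, as soon as the solution below the patch is known. An \emph{error indicator} then accepts or rejects each element of the patch. The mesh generator must supply small patches in a workable order, replace the rejected ones, and never get stuck.

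\subsection{Terminology and notation}

The \emph{space mesh} $M$ is a finite simplicial complex in Euclidean space whose maximal simplices all have dimension $d\ge1$. It need not be a manifold. We assume that it is connected, since separate components can be meshed in turns. The letter $K$ always denotes a $d$-simplex of $M$. The \emph{width} $w(K)$ is the least length of an orthogonal projection of $K$ onto a line in its affine hull. Projecting onto the direction of the gradient shows that every affine function $f$ on $K$ satisfies
\begin{equation}\label{eq:width}
  \|\nabla f\|\;\le\;\frac{\max_K f-\min_K f}{w(K)}.
\end{equation}
Let $\Delta$ be the largest number of $d$-simplices at a vertex, and let $\gamma$ be the largest ratio $w(K)/w(K')$ over $d$-simplices with a common vertex.

Time is vertical. The \emph{slope} $\sigma(X)$ at a spacetime point $X$ is the reciprocal of the largest wavespeed at $X$ in any direction. As in the thesis, $0<\smin\le\sigma\le\smax<\infty$, and $\smin$ is known. Otherwise $\sigma$ is arbitrary: it may be discontinuous, and it need not be known ahead of the solution. This covers nonlinear and anisotropic problems.

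An \emph{element} is a $(d+1)$-simplex in spacetime. A facet is \emph{causal} if it is the graph of an affine function $f$ with $\|\nabla f\|<\sigma(X)$ at each of its points $X$. It is an \emph{inflow} facet of an element above it and an \emph{outflow} facet of an element below it. The \emph{height} of an element is the length of its longest vertical chord, its \emph{duration} is the length of its projection on the time axis, and its \emph{temporal aspect ratio} is height divided by duration.

A \emph{weak simplicial complex} is a set of simplices, closed under taking faces, in which any two meet in a (possibly empty) face of at least one of them. A mesh \emph{conforms} to $M$ if each element projects into a simplex of $M$ and each simplex of $M\times\{0\}$ is a union of faces of elements.

Each of our elements has a vertical edge, its \emph{tentpole}, which runs from its \emph{foot} up to its \emph{tip}. There is only one, because no two edges of a simplex are parallel. The facet opposite the tip is the \emph{floor}, and the facet opposite the foot is the \emph{roof}. Neither is vertical, and the element is the region between them, so its height is the length of its tentpole. Every face that is not contained in the floor or the roof contains the tentpole.

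\subsection{Summary of results}

\begin{theorem}\label{thm:main}
Let $M$ be a space mesh of any dimension $d\ge1$. Suppose that the error indicator accepts every element of diameter less than some $\delta>0$, which need not be known. The advancing front algorithm of Figure~\ref{fig:alg} builds a simplicial mesh of $M\times[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] The elements and their faces form a weak simplicial complex that conforms to $M$.
\item[(b)] Every element has a causal inflow facet and a causal outflow facet.
\item[(c)] For every $T\ge0$, after finitely many steps the algorithm has output finitely many elements that cover $M\times[0,T]$.
\item[(d)] Every element has temporal aspect ratio at least $\smin/\bigl((d+1)\gamma\smax\bigr)$.
\item[(e)] Every element has been accepted by the indicator, so none is larger than the indicator allows.
\end{enumerate}
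The elements are solved in causal order, in patches of at most $(d+1)!\,\Delta$ elements. A patch is refined only when one of its own elements is rejected.
\end{theorem}

An indicator that accepts everything gives the nonadaptive half of the main theorem of~\cite{Thi05}, and the case $d=2$ gives the adaptive half. The thesis leaves adaptivity open for $d\ge3$. It phrases its theorem as a property of its own algorithm, and we obtain the same guarantees with a different one. The proof occupies Sections~\ref{sec:basic} and~\ref{sec:adapt}. Section~\ref{sec:ext} adds size optimality and exact target times.

\subsection{Previous work}

\"Ung\"or and Sheffer~\cite{US02} introduced Tent Pitcher, which advances a front by lifting one vertex at a time. Erickson, Guoy, Sullivan, and \"Ung\"or~\cite{EGSU05} made it work over arbitrary space meshes by adding \emph{progress constraints}, which keep the front able to move. Thite~\cite{Thi04} handled increasing wavespeeds by looking ahead to future steps. The simplest nonadaptive rule that we know is due to Gopalakrishnan, Sch\"oberl, and Wintersteiger~\cite{GSW17}. For time-independent wavespeeds, they bound time differences along edges in place of gradients. Section~\ref{sec:basic} is in the same spirit.

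The harder part of the theorem is adaptivity. Abedi et al.~\cite{ACE04}, whose accept-or-reject interface we keep, refine a two-dimensional front by newest vertex bisection. Their progress constraint must hold for all eight homothety classes of descendants of a triangle. It is verified by cases, according to the marked vertex and the angles. Bisections propagate to neighbors, and triangles must be made coplanar before they can be merged again. Thite~\cite{Thi05,Thi09} combined this method with lookahead, and Mont~\cite{Mon11} developed adaptive operations for Tent Pitcher in 3D$\times$Time.

Our refinement has two sources. The first is the subdivision of Freudenthal~\cite{Fre42} and Kuhn~\cite{Kuh60}, studied further by Bey~\cite{Bey00} and by Edelsbrunner and Grayson~\cite{EG00}. The general facts about it that we prove, including its invariance under cyclic reordering of the vertices, are known. Neum\"uller and Steinbach~\cite{NS11} used it for spacetime meshes without causality constraints. The second source is the recursive time stepping of Berger and Oliger~\cite{BO84}. Its closest form is due to Pretorius and Lehner~\cite{PL04}, who split a diamond of a characteristic grid into four diamonds and visit these in causal order. What we believe to be new is the observation that a tent over an \emph{arbitrary} simplicial mesh splits in the same way.

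\section{Basic advancing front algorithm}\label{sec:basic}

In this section we ignore the error indicator and build a coarse mesh, which we call the \emph{root mesh}.

\subsection{Problem statement}

A \emph{front} is a function $\tau\colon M\to\mathbb R$ that is affine on each simplex; we identify it with its graph. Initially $\tau=0$. Each step takes an arbitrary \emph{local minimum}, that is, a vertex $p$ with $\tau(p)\le\tau(q)$ for all neighbors $q$. It \emph{pitches} $p$ by raising $P=(p,\tau(p))$ to $P'=(p,\tau(p)+h)$. For each $K\ni p$, the convex hull of $P'$ and the old front over $K$ is a \emph{root element} over $K$, with tentpole $PP'$. These elements form a \emph{root tent}. The problem is to choose $h$.

\runin{Our solution}
Let $h_p=\frac13\smin\min_{K\ni p}w(K)$. We allow any $h\ge h_p$ such that
\begin{equation}\label{eq:rule}
  3h\le w(K)\,\sigma(x,t)
  \qquad\text{whenever } K\ni p,\quad x\in K,\quad \tau(x)\le t\le\tau(p)+h .
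\end{equation}
The choice $h=h_p$ is always allowed, so the algorithm cannot get stuck. Any better lower bound on the slope just ahead of the front permits a taller tent. In particular, one may use the bounds from cones of influence that the no-focusing axiom of~\cite{Thi05} provides.

\subsection{Progress guarantee}

\begin{lemma}\label{lem:duration}
Let $E$ be a root element over $K$ with duration $D$. Then $D$ is at most the length of some tentpole at a vertex of $K$, and $3D\le w(K)\,\sigma(X)$ for every $X\in E$.
\end{lemma}

\begin{proof}
A highest vertex of $E$ has positive time. It is therefore the tip of a tentpole, of length $h$ say, erected at a vertex $q$ of $K$ in the step that created $E$ or in an earlier one. Let $\tau$ be the front just before that tentpole was erected. The front only rises, and $q$ was a local minimum of $\tau$, so every $(x,t)\in E$ satisfies
\[
  \tau(q)\le\tau(x)\le t\le\tau(q)+h .
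\]
Hence $D\le h$, and condition~\eqref{eq:rule} for that tentpole applies at every point of $E$.
\end{proof}

\begin{lemma}\label{lem:root}
The root elements and their faces form a simplicial complex $\Omega_0$, and the front passes any given time $T$ after finitely many steps.
\end{lemma}

\begin{proof}
Each step adds the cone from $P'$ over the star of $P$ in the front. This cone meets the region on or below the old front in exactly that star, so the first claim follows by induction.

Suppose that a vertex $p$ is pitched only finitely often. A neighbor $q$ is pitched only while $\tau(q)\le\tau(p)$, and it rises by at least $h_q$ each time, so it too is pitched only finitely often. By connectivity this holds for all vertices, which is impossible because a local minimum always exists. So every vertex $p$ rises by at least $h_p$ infinitely often.
\end{proof}

\section{Adaptive refinement and coarsening}\label{sec:adapt}

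\subsection{Problem statement}

When the indicator rejects an element, its tent must be replaced by smaller patches. These must be causal, and they must not obstruct later steps.

\runin{Our solution}
We fill exactly the same region with smaller tents. The front therefore ends up where it would have been without the rejection, and Section~\ref{sec:basic} continues to apply unchanged. In suitable coordinates a tent is made of pieces of a cube whose main diagonal is the tentpole, and we cut the cube into smaller cubes.

\subsection{Hierarchical refinement}

Fix an arbitrary cyclic order on the vertices of $M$. List the vertices of each root tent as
\[
  U_0=P,\quad U_1,\ \dots,\ U_r,\quad U_{r+1}=P',
\]
so that the projections of $U_0,\dots,U_r$ follow this cyclic order. Each element $E$ of the tent inherits an order $V_0=P,V_1,\dots,V_d,V_{d+1}=P'$ on its vertices. Define coordinates $y_1,\dots,y_{d+1}$ by
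\[
  X=V_0+\sum_{i=1}^{d+1}y_i\,(V_i-V_{i-1}).
\]
Then $E=\{1\ge y_1\ge\dots\ge y_{d+1}\ge0\}$, and $P'-P$ is the vector $(1,\dots,1)$.

For an integer $k\ge0$, cut along all the hyperplanes
\begin{equation}\label{eq:cuts}
  y_i\in2^{-k}\mathbb Z
  \qquad\text{and}\qquad
  y_i-y_j\in2^{-k}\mathbb Z\quad(i<j).
\end{equation}
The first family cuts out cubes of side $2^{-k}$. The second cuts each cube into $(d+1)!$ simplices, one for each ordering of the fractional parts of $2^ky_1,\dots,2^ky_{d+1}$. The vertices $W_0,\dots,W_{d+1}$ of such a simplex form a path along edges of the cube, with steps
\begin{equation}\label{eq:path}
  W_i-W_{i-1}=2^{-k}\bigl(V_{\pi(i)}-V_{\pi(i)-1}\bigr),\qquad 1\le i\le d+1,
\end{equation}
for some permutation $\pi$. The facets of $E$ lie in cutting hyperplanes, so $E$ is a union of these simplices. We call the ones inside $E$ its \emph{level-$k$ elements}. The steps add up to $2^{-k}(P'-P)$, so each of them has a tentpole, with foot $W_0$ and tip $W_{d+1}$.

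\begin{lemma}\label{lem:shape}
Let $A$ be a level-$k$ element of a root element $E$. The floor and roof of $A$ are causal. Moreover, $\diam A\le(d+1)2^{-k}\diam E$, and the temporal aspect ratio of $A$ is at least $1/(d+1)$ times that of $E$.
\end{lemma}

\begin{proof}
Let $E$ lie over $K$ and have height $h$ and duration $D$. By~\eqref{eq:path}, the coordinate $y_{\pi(d+1)}$ is constant on the floor of $A$, and $y_{\pi(1)}$ is constant on the roof. So each of the two is parallel to a hyperplane $y_i=0$. That hyperplane contains the points $V_j$ for $0\le j<i$ and the points $V_j-(P'-P)$ for $i\le j\le d$. These $d+1$ points lie over the vertices of $K$, and their times differ by at most $D+h\le2D$. By~\eqref{eq:width} and Lemma~\ref{lem:duration}, the gradient of the hyperplane has norm at most
\[
  2D/w(K)\le\tfrac23\,\sigma(X)\qquad\text{for every } X\in E .
\]
This proves causality. Each of the $d+1$ steps in~\eqref{eq:path} has length at most $2^{-k}\diam E$ and changes time by at most $2^{-k}D$, while $A$ has height $2^{-k}h$. This proves the other two claims.
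\end{proof}

\begin{lemma}\label{lem:complex}
The level-$k$ elements of all root elements, with their faces, form a simplicial complex $\Omega_k$, and $\Omega_{k+1}$ subdivides $\Omega_k$. If $A\in\Omega_j$ and $B\in\Omega_k$ with $j\le k$, then $A\cap B$ is a face of $B$.
\end{lemma}

\begin{proof}
Let $\mu_0,\dots,\mu_{d+1}$ be the barycentric coordinates of a root element $E$. They sum to $1$, and $y_i=\mu_i+\dots+\mu_{d+1}$. So the conditions~\eqref{eq:cuts} say that the sum of the $\mu_i$ over a cyclically consecutive set of vertices lies in $2^{-k}\mathbb Z$. Hence the cuts on a face of $E$ depend only on the cyclic order of the vertices of that face.

This order is the same in all root elements containing the face. Indeed, a face that contains the tentpole belongs to only one root tent, and every other face carries the cyclic order fixed on $M$. The subdivisions therefore agree on common faces, and $\Omega_k$ is a simplicial complex. Every cut at level $k$ is also a cut at level $k+1$, so $\Omega_{k+1}$ subdivides $\Omega_k$.

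Finally, $A$ is a union of simplices of $\Omega_k$, so $A\cap B$ is a union of faces of $B$. Being convex, it is the face spanned by their vertices.
\end{proof}

A \emph{level-$k$ tent} is the set of all level-$k$ elements with a given tentpole. On each root tent, let $\varphi$ be the function that is affine on each root element and has $\varphi(U_i)=i$.

\begin{lemma}\label{lem:tents}
\leavevmode
\begin{enumerate}
\item[(i)] Each level-$(k+1)$ tent lies inside a single level-$k$ tent, of which we call it a \emph{child}.
\item[(ii)] Each tent has at most $(d+1)!\,\Delta$ elements.
\item[(iii)] Let $A$ and $B$ be level-$k$ elements inside one root tent. If the roof of $A$ is the floor of $B$, then $\varphi$ is smaller at the foot of $A$ than at the foot of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If two level-$(k+1)$ elements share a tentpole, then the level-$k$ elements containing them share a face that contains a vertical segment. This face lies in no floor or roof, so it contains the tentpoles of both level-$k$ elements. A simplex has at most one vertical edge, so these tentpoles coincide.

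(ii) By~(i), the tent lies in one root tent, which has at most $\Delta$ root elements. Within each of these, it lies in the one cube whose main diagonal is its tentpole.

(iii) The function $\varphi$ increases along every step in~\eqref{eq:path}, so it is smaller at the foot of $A$ than at any vertex of the roof of $A$. The foot of $B$ is such a vertex.
\end{proof}

\subsection{Adaptive meshing}

The complete algorithm is in Figure~\ref{fig:alg}. The descendants of a root tent depend only on that tent, so they can be generated when they are needed. For example, the children of a root tent have tentpoles of half the length. In order of increasing $\varphi$, their feet are $P$ and the midpoints of $PU_1,\dots,PU_r,PP'$.

\begin{figure}[ht]
\begin{quote}
\textbf{Input:} A space mesh $M$, initial and boundary data, and an error indicator.\\
\textbf{Output:} A simplicial mesh of $M\times[0,\infty)$.

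Start with the front $\tau=0$ and repeat:
\begin{enumerate}
\item Pitch a root tent $\Pi$ at any local minimum $p$, with any height $h\ge h_p$ that satisfies~\eqref{eq:rule}.
\item Call \textsc{Process}$(\Pi)$.
\end{enumerate}
\textsc{Process}$(\Pi)$:
\begin{enumerate}
\item Solve the tent $\Pi$ as one patch.
\item If the indicator accepts all elements of $\Pi$, output them.
\item Otherwise discard that solution, and call \textsc{Process} on the children of $\Pi$ in increasing order of $\varphi$ at their feet, breaking ties arbitrarily.
\end{enumerate}
\end{quote}
\caption{Adaptive meshing algorithm in $d$D$\times$Time.}
\label{fig:alg}
\hrule
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:shape}, all elements of sufficiently high level inside a given root tent have diameter less than $\delta$. So the recursion has bounded depth there. By Lemma~\ref{lem:tents}(i), the children of a tent tile it. Hence every call of \textsc{Process} returns, after outputting finitely many accepted elements that tile its tent. With Lemma~\ref{lem:root}, this gives (c) and~(e).

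Lemma~\ref{lem:complex} shows that the output is a weak simplicial complex. Each output element lies in a root element, so it projects into a simplex of $M$. Each simplex of $M\times\{0\}$ belongs to $\Omega_0$, so it meets each output element in a face of that element. This gives~(a), and Lemma~\ref{lem:shape} gives~(b).

A root element over $K$ has height at least $\smin w(K)/(3\gamma)$ by the definition of $h_p$. Its duration is at most $\smax w(K)/3$ by Lemma~\ref{lem:duration}. Lemma~\ref{lem:shape} now gives~(d).

It remains to check the order of solution; the patch size is bounded by Lemma~\ref{lem:tents}(ii). Every facet other than a floor or a roof contains a tentpole, so it is interior to its tent or lies on the boundary of the domain. Floors and roofs are causal. A tent can therefore be solved once the solution is known on its floors, and we show by induction that this holds at every call. The floors of a root tent lie on the front reached by the earlier calls. Now let $B$ be an element of a child of $\Pi$, contained in the element $C$ of $\Pi$. Either the floor of $B$ lies in the floor of $C$, where the solution is known, or it is the roof of another element of the same level inside $C$. By Lemma~\ref{lem:tents}(iii), that element belongs to a child that has already been processed.
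\end{proof}

\runin{Coarsening}
No coarsening operation is needed. When \textsc{Process}$(\Pi)$ returns, the front consists of the roofs of $\Pi$ there, however finely $\Pi$ was split, and the next tent is tried at its own level. Each rejected tent has at least two children, one for each half of its tentpole. So in every root tent, fewer tents are rejected than accepted.

\section{Extensions}\label{sec:ext}

This section is not needed for Theorem~\ref{thm:main}. It recovers three further guarantees that are discussed in the thesis.

\subsection{Size optimality}

Let $M\subset\mathbb R^d$ and $T>0$. Following~\cite{Thi05}, call a mesh of $M\times[0,T]$ \emph{solvable} if every element has a causal inflow facet and a causal outflow facet, and the projection of every element over a point of $K$ has diameter at most $\diam K$. The \emph{size} of a mesh is the largest number of elements that meet one vertical line. Like the proof in the thesis, the next result treats the nonadaptive case.

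\begin{corollary}
If no element is rejected, then the elements that begin before time $T$ form a mesh whose size is at most
\[
  (d+1)\,\Delta\left(1+6\gamma\,\frac{\smax}{\smin}\,\max_K\frac{\diam K}{w(K)}\right)
\]
times the size of any solvable mesh of $M\times[0,T]$.
\end{corollary}

\begin{proof}
Let a solvable mesh have size $N\ge1$, and take a point $x$ interior to $K$. An element of that mesh over $x$ is the convex hull of two causal facets with a common vertex, so its duration is at most $2\smax\diam K$. Hence $T\le2N\smax\diam K$. In our mesh, the number of elements over $K$ that begin before time $T$ is at most
\[
  \sum_{p}\lceil T/h_p\rceil\le(d+1)\left(1+\frac{3\gamma T}{\smin w(K)}\right),
\]
where $p$ ranges over the vertices of $K$. Substitute the bound on $T$, and note that a point of $M$ lies in at most $\Delta$ simplices $K$.
\end{proof}

\subsection{Element quality}

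Every positive height $h\le h_p$ satisfies~\eqref{eq:rule}. Any fixed height of this kind at each vertex therefore preserves all of the lemmas. Suppose we always pitch $p$ by $\min_q 2^{\operatorname{dist}(p,q)}h_q$, where $\operatorname{dist}$ counts edges of $M$. Then heights at adjacent vertices differ by a factor of at most $2$, so by Lemma~\ref{lem:duration} every root element has temporal aspect ratio at least $1/2$. By Lemma~\ref{lem:shape}, every element has ratio at least $1/(2d+2)$, for every space mesh and every slope field.

\subsection{Target time conformity}

To mesh exactly $M\times[0,T]$ for $T>0$, pitch only local minima below time $T$, and always pitch $p$ by $T/\lceil T/h_p\rceil$. A global minimum is available until the front is the constant $T$, and no vertex overshoots. Each root tentpole has length at least $\min\{T,h_p/2\}$, and each duration is at most $T$. So the bound in Theorem~\ref{thm:main}(d) loses at most a factor of $2$.

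\section{Conclusion and open problems}

The proof rests on two observations. Pitching only local minima confines each root element to the time range of a single tentpole. Splitting a root tent creates only floors and roofs with $d+1$ different gradients per root element, whatever the depth. We close with two questions that the proof does not address.

\runin{Steeper facets}
Our causal facets use at most two thirds of the allowed slope, whereas the algorithms of~\cite{ACE04,Thi05} maximize each tentpole greedily. We have not compared the two approaches experimentally. How close to the causality constraint can a tent be pitched while all of its descendants stay causal?

\runin{Slopes at finer levels}
A small tent inherits its gradients from its root tent. The gradients therefore adapt to the wavespeed only at the resolution of $M$. It would be useful to let them adapt separately inside each child.

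\end{document}
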